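# A sharp horocyclic Brunn–Minkowski inequality in real hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assouline and Klartag proved a Brunn–Minkowski inequality for horocyclic averages in the hyperbolic plane. We extend it to real hyperbolic space $\mathbb H^n$ for every $n\ge4$, with the optimal exponent $1/n$ and equality for all concentric balls. Volume carries an explicit weight, which equals $1$ when $n=2$; for $n\ge3$ a weight is unavoidable. In $\mathbb H^3$ we prove the inequality for coaxial sets of revolution. The inequality belongs to a two-parameter family that is new already in the plane and also holds in complex hyperbolic space. For unweighted volume we prove, in every dimension, a multiplicative inequality along curves of curvature at most $1$, and show that this curvature bound is optimal.

## 1. Introduction

### Previous results

Let $A,B\subset\mathbb H^2$ be non-empty Borel sets and $0<\lambda<1$. Let $C$ be the set of points $\gamma(\lambda)$, where $\gamma$ is a constant-speed oriented horocycle with $\gamma(0)\in A$ and $\gamma(1)\in B$. Assouline and Klartag [AK] proved
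$$\operatorname{Area}(C)^{1/2}\ge(1-\lambda)\operatorname{Area}(A)^{1/2}+\lambda\operatorname{Area}(B)^{1/2},\tag{1}$$
with equality for concentric discs. Assouline extended (1) to sprays on surfaces [A1]. He also extended it, with exponent $1/(2k)$, to complex hyperbolic space $\mathbb{CH}^k$, as part of a theory for Lagrangian and magnetic flows [A2, A3].

To my knowledge, no extension to real hyperbolic space of dimension $n\ge3$ was known. (The horospherical sums of convex bodies studied in [LX] are different operations.) Remark 3.6 of [AK] observes that concentric balls rule out a volume inequality of Euclidean form when $n\ge3$. Remark 3.4 of [AK] gives a planar analogue of $A+B$, but it requires a choice of origin.

### New results

Put $h(x,y)=2\sinh(d(x,y)/2)$, the length of a horocyclic arc from $x$ to $y$. Call a pair $\alpha,\beta>0$ *admissible* if $|\alpha-\beta|\le1\le\alpha+\beta$, and *strict* if both inequalities are strict. Call $z$ an *$(\alpha,\beta)$-apex* of $(x,y)$ if
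$$h(x,z)=\beta\,h(x,y),\qquad h(z,y)=\alpha\,h(x,y).$$
Let $[A:B]_{\alpha,\beta}$ be the set of apexes of pairs in $A\times B$.

For $(\alpha,\beta)=(1-\lambda,\lambda)$, the apexes in $\mathbb H^n$ are exactly the points $\gamma(\lambda)$ on constant-speed horocycles from $x$ to $y$. Indeed, in each totally geodesic plane through $x\ne y$ the equations have at most two solutions, and the two horocycles supply them.

In the upper half-space model $\mathbb H^n=\{(x,t):x\in\mathbb R^{n-1},\ t>0\}$, define
$$d\mu=t^{(n-2)/2}\,d\mathrm{Vol}=t^{-(n+2)/2}\,dx\,dt .$$

**Theorem 1.** *Let $n=2$ or $n\ge4$, and let $(\alpha,\beta)$ be admissible. For all non-empty Borel sets $A,B\subset\mathbb H^n$,*
$$\mu\big([A:B]_{\alpha,\beta}\big)^{1/n}\ge\alpha\,\mu(A)^{1/n}+\beta\,\mu(B)^{1/n}.\tag{2}$$
*For $n=3$, the same holds if $A$ and $B$ are invariant under rotations about a common vertical line. In every dimension, equality holds for concentric balls with any centre and any radii.*

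The sum is intrinsic, so (2) holds simultaneously for every choice of the point at infinity.

In $\mathbb{CH}^k$, normalised so that $\mathbb{CH}^1=\mathbb H^2$, each pair has a distinguished oriented apex $m_{\alpha,\beta}(x,y)$, defined in §2. For $\alpha+\beta=1$ it lies on the oriented horocycle from $x$ to $y$.

**Theorem 2.** *For admissible $(\alpha,\beta)$ and non-empty Borel sets $A,B\subset\mathbb{CH}^k$,*
$$\mathrm{Vol}\big(m_{\alpha,\beta}(A\times B)\big)^{1/(2k)}\ge\alpha\,\mathrm{Vol}(A)^{1/(2k)}+\beta\,\mathrm{Vol}(B)^{1/(2k)},$$
*with equality for concentric balls.*

The boundary case $\alpha+\beta=1$ is (1) and its extension in [A2]; our proof uses neither. The case $k=\alpha=\beta=1$ is an origin-free version of $A+B$: the third vertices of oriented equilateral triangles built on $A\times B$ cover an area of at least $(\sqrt{\operatorname{Area}A}+\sqrt{\operatorname{Area}B})^2$.

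**Theorem 3.** *Let $n\ge2$ and $0<\lambda<1$.*

*(a) There is a family of smooth curves in $\mathbb H^n$ of geodesic curvature at most $1$, exactly one through any two distinct points, with the following property. If $A,B$ are Borel sets of positive volume, and $C$ is the set of points $\gamma(\lambda)$ on constant-speed arcs of the family from $A$ to $B$, then*
$$\mathrm{Vol}(C)\ge\mathrm{Vol}(A)^{1-\lambda}\,\mathrm{Vol}(B)^{\lambda}.$$

*(b) For any $\kappa<1$, this inequality fails, even up to a constant factor, if $C$ is formed using all curves of curvature at most $\kappa$.*

I do not prove (2) for general sets in $\mathbb H^3$, and I do not classify all equality cases.

**Why Theorem 1 needs a weight.** Let $n\ge3$. The volume $V(R)$ of $\{h(o,\cdot)\le R\}$ satisfies $V'(R)=n\omega_nR^{n-1}(1+R^2/4)^{(n-2)/2}$, where $\omega_n$ is the volume of the Euclidean unit ball. Hence $\lambda V'(\lambda R)/V'(R)$ decreases strictly to $\lambda^{2n-2}$ as $R\to\infty$.

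Take $A=\{o\}$. If $B$ is a large ball, we see that the unweighted inequality fails for every exponent above $1/(2n-2)$. If $B$ is a distant spherical shell about $o$ of volume $V(1)$, the horocyclic average has volume close to $\lambda^{2n-2}V(1)<V(\lambda)$. So for unweighted volume, concentric balls are not even extremal.

### A reduction

Sums of Borel sets are analytic, hence measurable. By inner regularity it suffices to treat compact $A,B$.

In Theorems 1 and 2 and in Proposition 6, we may further assume that $A,B$ have positive measure and that the parameters are strict. To see this, replace $A,B$ by their closed $1/j$-neighbourhoods, and the parameters by strict pairs converging to them. By compactness, the resulting sums eventually lie in any given neighbourhood of the original sum. These reductions can be made preserving rotational symmetry.

## 2. Complex hyperbolic space

This section adapts the transport method of [CMS] to a smooth non-symmetric cost.

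### 2.1 The oriented apex

On $\mathbb C^{1+k}$ let $\langle X,Y\rangle=X_0\bar Y_0-\sum_{j\ge1}X_j\bar Y_j$. A point of $\mathbb{CH}^k$ is a vector with $\langle X,X\rangle=1$, taken modulo phase. We call such vectors its *lifts*. Distance is given by $\cosh(d/2)=|\langle X,Y\rangle|$, and $U(1,k)$ acts transitively by isometries.

Identify $\mathbb{CH}^k$ with $\mathbb C^k=\mathbb R^N$, $N=2k$, through the lifts $\hat x=(\sqrt{1+|x|^2},x)$. A ball of radius $r$ has volume proportional to $\sinh^N(r/2)$. So in these coordinates volume is Lebesgue measure, up to a constant factor that we ignore.

Define $\phi\in[0,\pi]$ by $\alpha^2+\beta^2+2\alpha\beta\cos\phi=1$. Any $x,y$ have lifts, unique up to a common phase, with
$$\operatorname{Re}\langle X,Y\rangle=\cos\phi,\qquad\operatorname{Im}\langle X,Y\rangle\ge0.\tag{3}$$
Then $Z=\alpha X+\beta Y$ satisfies $\langle Z,Z\rangle=1$. Let $m(x,y)=m_{\alpha,\beta}(x,y)$ be the point it represents.

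The map $m$ is equivariant and continuous in $(x,y,\alpha,\beta)$, and it is smooth for strict parameters. The Gram determinant of $(X,Y)$ is $-h(x,y)^2/4$. Those of $(X,Z)$ and $(Z,Y)$ are $\beta^2$ and $\alpha^2$ times this. Hence $m(x,y)$ is an apex.

When $\alpha+\beta=1$, we may take $X=(1,0,\dots,0)$ and $Y=(1-is,s,0,\dots,0)$ with $s\ge0$. The disc coordinate $Z_1/Z_0=\beta s/(1-i\beta s)$ then traces the oriented horocycle.

From now on let $(\alpha,\beta)$ be strict. The definition gives $m(x,0)=\alpha e^{i\vartheta}x$, where $\vartheta$ is a smooth function of $|x|^2$, and similarly for $m(0,y)$. By equivariance,
$$|\det D_xm|=\alpha^N,\qquad|\det D_ym|=\beta^N.\tag{4}$$

### 2.2 The cost

There are $\phi_0,\phi_1>0$ with $\phi_0+\phi_1=\phi<\pi$ and $\alpha e^{i\phi_0}+\beta e^{-i\phi_1}=1$. Put
$$F_\phi(x,y)=\arccos\frac{\cos\phi}{|\langle\hat x,\hat y\rangle|}\in(0,\pi),\qquad c(x,y)=F_\phi(x,y)-\arg\langle\hat x,\hat y\rangle .$$
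These functions are smooth, since $\operatorname{Re}\langle\hat x,\hat y\rangle\ge1$. Define $c_0,c_1$ in the same way using $\phi_0,\phi_1$.

**Lemma 4.** *(i) $c(x,y)\le c_0(x,z)+c_1(z,y)$, with equality when $z=m(x,y)$.*

*(ii) For each $z$, the maps $x\mapsto\nabla_zc_0(x,z)$ and $y\mapsto\nabla_zc_1(z,y)$ are diffeomorphisms onto open sets.*

*Proof.* (i) Let $E=c_0(x,z)+c_1(z,y)-c(x,y)$ and $F=F_\phi(x,y)$. Take the lifts
$$Z=\hat z,\qquad X=e^{ic_0(x,z)}\hat x,\qquad Y=e^{-ic_1(z,y)}\hat y.$$
The pairs $(X,Z)$ and $(Z,Y)$ satisfy (3) with angles $\phi_0$ and $\phi_1$. Hence
$$X=\cos\phi_0\,Z+\sin\phi_0\,V_0,\qquad Y=\cos\phi_1\,Z-\sin\phi_1\,V_1,$$
where $\operatorname{Re}\langle V_j,Z\rangle=0$, $\langle V_j,V_j\rangle=1$ and $\operatorname{Im}\langle V_j,Z\rangle>0$.

On the real orthogonal complement of $Z$, the form $\operatorname{Re}\langle\cdot,\cdot\rangle$ has signature $(1,N)$. The vectors $V_0,V_1$ lie on the same sheet of its unit hyperboloid, so $\operatorname{Re}\langle V_0,V_1\rangle\ge1$. Therefore
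$$|\langle\hat x,\hat y\rangle|\cos(F+E)=\operatorname{Re}\langle X,Y\rangle\le\cos\phi=|\langle\hat x,\hat y\rangle|\cos F.$$
In particular, the continuous function $F+E$ avoids $2\pi\mathbb Z$. It equals $\phi$ when $x=y=z$, so it takes values in $(0,2\pi)$, and hence in $[F,2\pi-F]$. Thus $0\le E<2\pi$.

If $z=m(x,y)$, choose lifts $X',Y'$ satisfying (3) with $\alpha X'+\beta Y'=\hat z$. We have $\alpha+\beta\cos\phi=\cos\phi_0$ and $\alpha\cos\phi+\beta=\cos\phi_1$. So $(X',Z)$ and $(Z,Y')$ satisfy (3) with angles $\phi_0,\phi_1$, which forces $X'=X$ and $Y'=Y$. Then (3) gives $e^{iE}=1$, so $E=0$.

(ii) An element of $U(1,k)$ changes $c_0(x,z)$ by a smooth term $\theta(x)-\theta(z)$, so we may take $z=0$. Differentiation gives
$$\nabla_zc_0(x,0)=-\frac{e^{iF_{\phi_0}(x,0)}\,x}{\sqrt{\sin^2\phi_0+|x|^2}}.$$
The phase is a smooth function of $|x|^2$, so this is a diffeomorphism onto the open unit ball. For $c_1$ the same formula holds with $\phi_1$ and the opposite phase. ∎

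### 2.3 A functional inequality

**Proposition 5.** *Let $(\alpha,\beta)$ be strict and $q\ge0$. Let $A,B\subset\mathbb{CH}^k$ be compact sets of positive volume, and let $f_0,f_1$ be positive bounded Borel functions on $A,B$. If $f$ is Borel and $f(m(x,y))\ge\alpha f_0(x)+\beta f_1(y)$ on $A\times B$, then*
$$\Big(\int_{m(A\times B)}f^q\Big)^{\frac1{N+q}}\ge\alpha\Big(\int_Af_0^q\Big)^{\frac1{N+q}}+\beta\Big(\int_Bf_1^q\Big)^{\frac1{N+q}}.$$

*Proof.* Let $I_j=\int f_j^q$ and $\rho_j=f_j^q/I_j$. By Kantorovich duality [V, Theorem 5.10], there are a coupling $\pi$ of $\rho_0,\rho_1$ and continuous functions $\psi_0,\psi_1$ such that $\psi_0(x)+\psi_1(y)\le c(x,y)$ on $A\times B$, with equality on $\operatorname{supp}\pi$. Put
$$S=m(\operatorname{supp}\pi),\qquad u(z)=\min_{x\in A}\,[c_0(x,z)-\psi_0(x)].$$
The set $S$ is compact, and $u$ is locally semiconcave.

Let $(x,y)\in\operatorname{supp}\pi$ and $z=m(x,y)$. Lemma 4(i) gives
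$$\psi_1(y)-c_1(\cdot,y)\le u\le c_0(x,\cdot)-\psi_0(x),\tag{5}$$
with both inequalities equalities at $z$. So $u$ is differentiable at $z$, and
$$\nabla u(z)=\nabla_zc_0(x,z)=-\nabla_zc_1(z,y).\tag{6}$$

By (5), the first-order Taylor remainder of $u$ at $z$ is $O(|z'-z|^2)$, uniformly for $z\in S$ and $z'$ in a bounded set. Comparing the expansions at $z_1,z_2\in S$ on the ball $B(z_1,|z_1-z_2|)$ shows that $\nabla u$ is Lipschitz on $S$. By (6) and Lemma 4(ii), $x$ and $y$ are therefore Lipschitz functions $x(z),y(z)$ of $z\in S$.

Almost every $z\in S$ is a density point at which these two maps are differentiable. By Alexandrov's theorem [V, Theorem 14.25], we may also assume that $u$ has a symmetric Hessian $Q$ at $z$, which is the derivative of $\nabla u$ there. By (5), the symmetric matrices
$$W_0=D_z^2c_0(x,z)-Q,\qquad W_1=D_z^2c_1(z,y)+Q$$
are positive semidefinite. Let $H=W_0+W_1$.

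Lemma 4(i) gives the identity $\nabla_zc_0(x,m)+\nabla_zc_1(m,y)=0$ for all $x,y$. Differentiating it yields
$$D_x\nabla_zc_0=-H\,D_xm,\qquad D_y\nabla_zc_1=-H\,D_ym.$$
By Lemma 4(ii), $H$ is invertible. Differentiating (6) along $S$ now gives
$$W_0=H\,D_xm\,Dx,\qquad W_1=H\,D_ym\,Dy.$$
Minkowski's determinant inequality and (4) imply
$$\alpha|\det Dx|^{1/N}+\beta|\det Dy|^{1/N}\le1.\tag{7}$$

Let $\nu=m_\#\pi$. For compact $K\subset S$, the area formula gives
$$\nu(K)\le\int_{x(K)}\rho_0\le\int_K\rho_0(x(z))\,|\det Dx|\,dz.$$
So $\nu$ has a density $\rho\le\rho_0(x)|\det Dx|$, and likewise $\rho\le\rho_1(y)|\det Dy|$. By (7), $\nu$-almost everywhere,
$$\rho^{-1/N}\ge\alpha\rho_0(x)^{-1/N}+\beta\rho_1(y)^{-1/N}.$$
Combining this with the hypothesis on $f$ by Hölder's inequality, we get
$$(f^q/\rho)^{1/(N+q)}\ge\alpha I_0^{1/(N+q)}+\beta I_1^{1/(N+q)}.$$
Raise to the power $N+q$ and integrate against $\nu$. ∎

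**Proof of Theorem 2.** Apply Proposition 5 with $q=0$ and constant functions. For balls centred at $0$, the reverse inequality follows from $|m(x,y)|\le\alpha|x|+\beta|y|$. ∎

## 3. A Euclidean inequality for similar triangles

**Proposition 6.** *Let $q\ge2$, let $(a,b)$ be admissible, and let $K_0,K_1\subset\mathbb R^q$ be non-empty and compact. Let $T$ be the set of $z$ such that*
$$|z-x|=b|x-y|,\qquad|z-y|=a|x-y|\tag{8}$$
*for some $x\in K_0$ and $y\in K_1$. Then $|T|^{1/q}\ge a|K_0|^{1/q}+b|K_1|^{1/q}$.*

Choose $\zeta_0,\zeta_1\in\mathbb C$ with $|\zeta_0|=a$, $|\zeta_1|=b$ and $\zeta_0+\zeta_1=1$. For even $q$, we have $T\supset\zeta_0K_0+\zeta_1K_1$, and the classical Brunn–Minkowski inequality applies. For odd $q$ there is no complex structure. We use instead Borell's heat-flow method [B] (see also [BH]), which covers both parities.

*Proof.* Assume that $(a,b)$ is strict and $|K_j|>0$. Put
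$$r=a|K_0|^{1/q}+b|K_1|^{1/q},\qquad s_j=|K_j|^{1/q}/r,\qquad\theta_0=as_0,\quad\theta_1=bs_1.$$
Then $\theta_0+\theta_1=1$. The set $M$ of triples satisfying (8) is the common zero set of the quadratic forms
$$Q_1=|z-x|^2-b^2|x-y|^2,\qquad Q_2=|z-y|^2-a^2|x-y|^2.$$

**Claim.** Suppose that $u,u_0,u_1$ are smooth and that $D=u(z)-\theta_0u_0(x)-\theta_1u_1(y)$ has a local minimum on $M$ at $(x,y,z)$. Then, at the respective points,
$$s_j^2|\nabla u_j|^2=|\nabla u|^2\quad(j=0,1),\qquad\Delta u\ge\theta_0s_0^2\Delta u_0+\theta_1s_1^2\Delta u_1.\tag{9}$$

To prove this, let $\Pi$ be an affine plane containing the three points. Identify it isometrically with $\mathbb C$ so that $z=\zeta_0x+\zeta_1y$. Varying $x,y$ in $\Pi$ while keeping this relation gives $\theta_j\nabla_\Pi u_j=\bar\zeta_j\nabla_\Pi u$. The vector
$$\delta=(s_0\bar\zeta_0/a,\ s_1\bar\zeta_1/b,\ 1)\in\mathbb C^3$$
satisfies the same linear relation. So the lines through $(x,y,z)$ in the directions $\delta$ and $i\delta$ lie in $M$. Adding the second derivatives of $D$ along them, we obtain (9) with $\nabla_\Pi,\Delta_\Pi$ in place of $\nabla,\Delta$.

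If $x=y=z$, averaging over all planes $\Pi$ proves the claim.

Otherwise the three points are not collinear, so $dQ_1,dQ_2$ are independent. There are then Lagrange multipliers for which $D-\kappa_1Q_1-\kappa_2Q_2$ is critical and has non-negative Hessian on the tangent space of $M$.

Let $e$ be a unit vector normal to $\Pi$. For every $v\in\mathbb R^3$, the vector $v\otimes e=(v_1e,v_2e,v_3e)$ is tangent to $M$. Hence $\partial_eu=\partial_eu_0=\partial_eu_1=0$. Moreover,
$$Q_i(\operatorname{Re}\delta\otimes e)+Q_i(\operatorname{Im}\delta\otimes e)=Q_i(\delta)=0.$$
So when we add the Hessian inequalities for these two tangent vectors, the multiplier terms cancel. What remains is $\partial_e^2u\ge\sum_j\theta_js_j^2\partial_e^2u_j$. Summing over an orthonormal basis normal to $\Pi$ proves the claim.

Now choose continuous compactly supported $f_0,f_1,f:\mathbb R^q\to[0,1]$. Require that $f_j=1$ on $K_j$, and that $f(z)=1$ whenever $(x,y,z)\in M$ and $f_0(x)f_1(y)>0$. By compactness, $\int f$ can be made arbitrarily close to $|T|$.

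Fix $\eta>0$ and $0<\varepsilon<1$ with $\varepsilon^{\theta_0},\varepsilon^{\theta_1}<\eta$. With $P_\tau=e^{\tau\Delta}$, set
$$u=\log(\eta+P_\tau f),\qquad u_j=\log\big(\varepsilon+(1-\varepsilon)P_{s_j^2\tau}f_j\big).$$
At $\tau=0$ we have $D\ge0$ on $M$. On each bounded time interval, $D>0$ outside a compact subset of $M$. This is because $u\ge\log\eta$, $u_j\le0$, and $u_j\to\log\varepsilon$ uniformly at infinity.

At a spatial minimum with $\tau>0$, (9) gives
$$\partial_\tau D=\Delta u+|\nabla u|^2-\sum_j\theta_js_j^2\big(\Delta u_j+|\nabla u_j|^2\big)\ge0.$$
Thus, for $\sigma>0$, the function $D+\sigma\tau$ cannot attain a negative minimum on $M\times[0,\tau_0]$. Hence $D\ge0$ at all times.

Evaluate at $x=y=z=0$, and let $\varepsilon\to0$ and then $\eta\to0$. This gives
$$P_\tau f(0)\ge\prod_j\big(P_{s_j^2\tau}f_j(0)\big)^{\theta_j}.$$
Multiplying by $(4\pi\tau)^{q/2}$ and letting $\tau\to\infty$, we get $\int f\ge\prod_j(s_j^{-q}|K_j|)^{\theta_j}=r^q$. ∎

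## 4. Proof of Theorem 1

The case $n=2$ follows from Theorem 2. Let $q=n-2\ge1$. Assume that $A,B$ are compact of positive measure and that $(\alpha,\beta)$ is strict. Put $C=[A:B]_{\alpha,\beta}$.

Write points of $\mathbb H^n$ as $(p,\xi)$, with $p=(x_1,t)\in\mathbb H^2$ and $\xi\in\mathbb R^q$. Then
$$h\big((p,\xi),(p',\xi')\big)^2=\frac{|p-p'|^2+|\xi-\xi'|^2}{tt'},\qquad d\mu=t^{-q/2}\,d\xi\,d\mathrm{Area}(p).\tag{10}$$
For a compact set $K$ with fibres $K_p\subset\mathbb R^q$, put $r_K(p)=t^{-1/2}|K_p|^{1/q}$. Thus $\mu(K)=\int_{\mathbb H^2}r_K^q$. We claim that
$$r_C(m(p_0,p_1))\ge\alpha\,r_A(p_0)+\beta\,r_B(p_1)\tag{11}$$
whenever $A_{p_0}$ and $B_{p_1}$ are non-empty. Given (11), inequality (2) follows from Proposition 5 with $N=2$, applied to compact sets exhausting $\{r_A>0\}$ and $\{r_B>0\}$ in measure.

Let $p=m(p_0,p_1)$, and let $t_0,t_1,t$ be the heights of $p_0,p_1,p$. Set
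$$a=\alpha\sqrt{t/t_0},\qquad b=\beta\sqrt{t/t_1}.$$
By (10), for three points at these heights the hyperbolic apex equations are exactly the Euclidean equations (8). In particular, $(p_0,p_1,p)$ satisfies (8). So $(a,b)$ is admissible: this is the Euclidean triangle inequality if $p_0\ne p_1$, and $(a,b)=(\alpha,\beta)$ otherwise.

By Pythagoras, if $(\xi_0,\xi_1,\xi)$ also satisfies (8), then $(p,\xi)$ is an $(\alpha,\beta)$-apex of $(p_0,\xi_0)$ and $(p_1,\xi_1)$.

**The case $n\ge4$.** Proposition 6 now gives
$$|C_p|^{1/q}\ge a|A_{p_0}|^{1/q}+b|B_{p_1}|^{1/q}.$$
Dividing by $\sqrt t$ gives (11).

**The case $n=3$.** Take the axis of symmetry to be $x_1=\xi=0$. The set $C$ is also invariant under rotations about it. By the one-dimensional Brunn–Minkowski inequality, it suffices to show that $\xi=a\xi_0+b\xi_1$ lies in $C_p$ for all $\xi_0\in A_{p_0}$ and $\xi_1\in B_{p_1}$.

With $\zeta_j$ as in §3, the complex numbers $(\xi_0\bar\zeta_0/a,\ \xi_1\bar\zeta_1/b,\ \xi)$ satisfy (8). Placed over $(p_0,p_1,p)$, they give an apex triple in $\mathbb H^4$. Let $v_0,v_1,v\in\mathbb R^3$ be the horizontal parts of its three points.

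In their Gram matrix, add $s$, $b^2s$, $a^2s$ to the entries $v_0\cdot v_1$, $v_0\cdot v$, $v_1\cdot v$ respectively. This preserves the diagonal and the apex equations. At the largest $s\ge0$ for which the matrix is positive semidefinite, it is singular. It is then the Gram matrix of three vectors in $\mathbb R^2$.

We obtain an apex triple in $\mathbb H^3$ whose points have the same heights and distances to the axis as $(p_0,\xi_0)$, $(p_1,\xi_1)$, $(p,\xi)$. By rotational invariance, $(p,\xi)\in C$.

**Equality.** Let $o$ have height $t_o$, and put $B_R=\{h(o,\cdot)\le R\}$. In $\mathbb H^2$, a disc of $h$-radius $s$ has area $\pi s^2$. So (10) gives
$$\mu(B_R)=t_o^{q/2}\,\omega_q\int_0^R(R^2-s^2)^{q/2}\,2\pi s\,ds=t_o^{q/2}\,\omega_nR^n.$$
By (10), the Euclidean Ptolemy inequality becomes
$$h(o,z)h(x,y)\le h(o,x)h(z,y)+h(o,y)h(x,z).$$
Hence every apex satisfies $h(o,z)\le\alpha h(o,x)+\beta h(o,y)$. (For $x=y$, use $\alpha+\beta\ge1$.) So $[B_R:B_{R'}]_{\alpha,\beta}\subset B_{\alpha R+\beta R'}$, which gives the reverse of (2). ∎

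## 5. Proof of Theorem 3

We use bisection as in [LS]. The idea of deriving Brunn–Minkowski inequalities from concavity properties of the Jacobi fields of non-geodesic curves comes from [AK, A1].

### 5.1 The curves

In each vertical half-plane, with Euclidean coordinates $(x,t)$, consider the $C^1$ system
$$\dot x=t\cos\theta,\qquad\dot t=t\sin\theta,\qquad\dot\theta=g(\theta):=e\cos\theta,\qquad\text{where } e=1-|\cos\theta|.\tag{12}$$
Its solutions have unit hyperbolic speed. Their signed curvature is
$$\dot\theta+\cos\theta=\cos\theta\,(2-|\cos\theta|)\in[-1,1].$$
The trajectories, traversed in either direction, are the vertical lines, the horizontal lines, and the half-catenaries
$$t=c\Big(\cosh\frac{x-x_0}{c}-1\Big),\qquad c>0,\quad x>x_0\ \text{ or }\ x<x_0.$$
These curves form our family.

Between heights $t_0<t_1$, a half-catenary moves horizontally by $\pm\int_{t_0}^{t_1}c\,(t^2+2ct)^{-1/2}dt$. The integral increases strictly from $0$ to $\infty$ with $c$. So any two distinct points lie on exactly one curve.

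Both coordinates are monotone along each curve, so arcs with endpoints in a compact set have bounded length. By uniqueness and continuous dependence on initial data, the $\lambda$-point $[p:p']$ of the arc from $p$ to $p'$ is continuous in $(p,p')$. Here $[p:p]=p$.

Call a subset of the half-plane *convex* if it contains the arc between any two of its points. Coordinate rectangles are convex. So are the two closed sides of any curve of the family, since distinct curves meet at most once.

**Lemma 7.** *Along a solution of (12), the following functions are log-concave on intervals where they are positive:*

*(i) the normal component $J$ of any variation field through solutions;*

*(ii) $w=\ell(x)/t$, for any affine function $\ell$.*

*Proof.* Let $T$ be the tangential component of the variation, and $\vartheta$ the variation of $\theta$. Linearising (12) gives
$$\dot J=\vartheta-gT-J\sin\theta,\qquad\dot T=(g+\cos\theta)J,\qquad\dot\vartheta=g'\vartheta.$$
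Also $\dot w=\ell'\cos\theta-w\sin\theta$. Using $g'=(1-2e)\sin\theta$ and $\sin^2\theta=e(2-e)$, we obtain
$$\ddot J=-2e\sin\theta\,\dot J-e^2(1+\cos^2\theta)J,\qquad\ddot w=-(1+e)\sin\theta\,\dot w-ew.$$
A positive solution of $\ddot y=P\dot y+Qy$ satisfies $(\log y)''\le P^2/4+Q$. This bound equals $-2e^2\cos^2\theta$ for $J$, and $-e(1-e)^2(2+e)/4$ for $w$. ∎

**Lemma 8.** *Let $K_0\supset K_1\supset\cdots$ be compact convex sets of positive area, whose intersection is an arc of a unit-speed curve $\gamma$ of the family. Let $w=\ell(x)/t$ be positive on $K_0$. Let $\sigma_j$ be the probability measure on $K_j$ proportional to $w^{n-2}d\mathrm{Area}$. Then any weak limit $\sigma$ of $(\sigma_j)$ is a Dirac mass or has a log-concave density in arclength.*

*Proof.* Use coordinates $(s,r)\mapsto\gamma(s)+r\mathbf v$. Here $\mathbf v$ is the vertical Euclidean unit vector if $\gamma$ is horizontal, and the horizontal one otherwise. Write $a(s)\,ds\,dr$ for the area element at $r=0$. The section of $K_j$ at $s$ is an interval or empty; let $W_j(s)$ be its length. Since $\sup_{K_j}|r|\to0$, the $s$-marginal of $\sigma_j$ has a density $p_j$ proportional to
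$$(1+o(1))\,w(\gamma(s))^{n-2}a(s)W_j(s),$$
uniformly in $s$.

Curves of the family near $\gamma$ are graphs over compact $s$-intervals. A first variation $R(s)$ of such graphs has normal component $\pm aR$, so $R$ solves a linear second-order equation. The graphs $r=\text{const}$ belong to the family, so constants solve this equation. All other solutions are therefore strictly monotone.

By the implicit function theorem, for $s_0<s_1$ and small $r_0,r_1$, the arc from $(s_0,r_0)$ to $(s_1,r_1)$ is a graph depending in a $C^1$ way on these data. At $r_0=r_1=0$, its derivatives in $r_0$ and $r_1$ are the solutions $R$ with boundary values $(1,0)$ and $(0,1)$. Both are positive on $(s_0,s_1)$.

Fix $0<\tau<1$ and disjoint compact intervals $I_0,I_1$. Let $s_i\in I_i$ with $W_j(s_i)>0$, and put $s=(1-\tau)s_0+\tau s_1$. The arc joining the upper endpoints of the two sections lies in $K_j$, as does the arc joining their lower endpoints. Hence, uniformly in $s_0,s_1$,
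$$W_j(s)\ge(1-o(1))R(s),$$
where $R$ is the solution with $R(s_i)=W_j(s_i)$. By Lemma 7,
$$p_j(s)\ge(1-o(1))\,p_j(s_0)^{1-\tau}p_j(s_1)^\tau.$$
Apply the one-dimensional Prékopa–Leindler inequality on slightly enlarged intervals and pass to the limit. This gives
$$\sigma\big((1-\tau)I_0+\tau I_1\big)\ge\sigma(I_0)^{1-\tau}\sigma(I_1)^\tau.$$

Consequently $p(s)=\liminf_{\varepsilon\to0}\sigma([s-\varepsilon,s+\varepsilon])/(2\varepsilon)$ satisfies the log-concavity inequality between any two points where it is positive. By the differentiation theorem for measures, $p>0$ holds $\sigma$-almost everywhere, and $p=\infty$ almost everywhere for the singular part of $\sigma$. If $\sigma$ is not a Dirac mass, one infinite value would force $p=\infty$ on an interval, which is impossible. So $\sigma$ has the log-concave density $p$. ∎

### 5.2 Proof of (a)

Suppose the inequality fails for compact $A,B$. Approximate the indicators of $A,B,C$ from above and rescale. We obtain continuous compactly supported $f_0,f_1,f\ge0$ with
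$$f([p:p'])\ge f_0(p)^{1-\lambda}f_1(p')^\lambda,\qquad\int f_0=\int f_1=1>\int f.\tag{13}$$

The localization lemma [LS, Lemma 2.5] states the following. If two lower semicontinuous integrable functions on $\mathbb R^{n-1}$ have positive integrals, then both have positive integrals against $\ell^{n-2}$ on some segment, where $\ell\ge0$ is affine. Apply it to the continuous functions
$$x\mapsto\int_0^\infty(f_i-f)(x,t)\,t^{-n}dt,\qquad i=0,1.$$
After a small perturbation, the segment is non-degenerate and $\ell>0$ on it. Since $\ell^{n-2}t^{-n}dx\,dt=w^{n-2}d\mathrm{Area}$, we obtain $\eta>0$ and a compact rectangle $K=K_0$ in a vertical half-plane such that
$$\int_{K}(f_i-f-\eta)\,w^{n-2}\,d\mathrm{Area}>0\qquad(i=0,1).\tag{14}$$

Let $(z_j)_{j\ge1}$ be dense in the half-plane. Suppose $K_{j-1}$ is compact and convex and satisfies (14). Turning the direction of a curve through $z_j$ by $\pi$ exchanges its two sides. By continuity, some curve through $z_j$ therefore bisects the integral with $i=0$. On one of its closed sides, the integral with $i=1$ is positive. Let $K_j$ be the part of $K_{j-1}$ on that side. It again satisfies (14).

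The convex set $\bigcap K_j$ has empty interior, because $z_j\notin\operatorname{int}K_j$. A convex set containing three points not on one curve contains a fan of arcs, and so has interior by invariance of domain. Hence $\bigcap K_j$ is a point or an arc.

Let $\sigma$ be a weak limit of the normalised measures on $K_j$. By (14),
$$\int f_i\,d\sigma\ge\int f\,d\sigma+\eta\qquad(i=0,1).$$
By Lemma 8, $\sigma$ is a Dirac mass or is log-concave in arclength. So (13) and the one-dimensional Prékopa–Leindler inequality give $\int f\,d\sigma\ge\min_i\int f_i\,d\sigma$. This is a contradiction. ∎

### 5.3 Proof of (b)

We may assume $0<\kappa<1$. Along a unit-speed curve of curvature at most $\kappa$, the distance $\varrho$ from its initial point satisfies $\dot\varrho(0+)=1$ and
$$\ddot\varrho\ge(1-\dot\varrho^2)\coth\varrho-\kappa\sqrt{1-\dot\varrho^2}.$$
The right side is positive when $\dot\varrho=\sqrt{1-\kappa^2}$. Hence $\dot\varrho\ge\sqrt{1-\kappa^2}$ throughout, and these curves are uniform quasi-geodesics.

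Let $A,B$ be balls of large radius $R$ whose centres are at distance $R^2$. By the Morse lemma, each $\gamma(\lambda)$ lies within bounded distance of the geodesic segment $[\gamma(0),\gamma(1)]$. Its distance from both endpoints is at least a constant times $R^2$. Since geodesic quadrilaterals are thin, it lies within bounded distance of the segment joining the centres.

So $C$ is contained in a set of volume $O(R^2)$, whereas $\mathrm{Vol}(A)=\mathrm{Vol}(B)$ grows exponentially in $R$. ∎
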